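\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=28mm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
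\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\udeg}{udeg}

\title[The degree of unirationality of supersingular K3 surfaces]{Twistor flops and the degree of unirationality of supersingular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every supersingular $K3$ surface of Artin invariant $\sigma\leq9$ in characteristic $p$ receives a dominant rational map from the plane of degree at most $500\,p^{\sigma+3}$.
This makes Zou's unirationality theorem effective.
The bound comes from an exact formula for the degree of the map that sweeps out the surface along its twistor line.
The formula is a finite sum over the frame lattice of an elliptic fibration, with one term for each flop needed to keep a rational multisection irreducible throughout the Artin--Tate family.
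\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a supersingular $K3$ surface over an algebraically closed field $k$ of characteristic $p>0$.
Thus $\NS(X)$ has rank $22$ and discriminant $-p^{2\sigma}$, where $\sigma\in\{1,\dots,10\}$ is the Artin invariant.
Artin, Rudakov, Shafarevich and Shioda conjectured that $X$ is unirational.
We study the \emph{degree of unirationality} $\udeg(X)$, the least degree of a dominant rational map $\PP^2\dashrightarrow X$.
Every such map is inseparable, so $\udeg(X)\geq p$.

Equality holds for the Zariski surfaces.
These include all supersingular $K3$ surfaces in characteristic two \cite{RS2}, those with $\sigma\leq6$ in characteristic three \cite{RS2,RS}, and those with $\sigma\leq3$ in characteristic five \cite{PS}.
Shioda \cite{Shioda} proved unirationality for $\sigma\leq2$ and $p$ odd.
Katsura and Sch\"utt \cite{KS} showed that these surfaces are Zariski when $p\not\equiv1\pmod{12}$, and they found Zariski examples with $\sigma=3$.
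The approach to the general conjecture in \cite{Liedtke} depends on inseparable multisections that usually do not exist \cite{BLpoints}.

Recently Zou \cite[Theorem~A]{Zou} proved that $\udeg(X)$ is finite whenever $\sigma\leq9$.
He constructs a rational map for $\sigma=9$, shows by contradiction that it is dominant, and reaches smaller Artin invariants by composing it with further maps.
The argument gives no estimate for the degree.
Our main result is a polynomial bound in the whole range of his theorem.

\begin{introtheorem}\label{thm:A}
Every supersingular $K3$ surface $X$ of Artin invariant $\sigma\leq9$ in characteristic $p$ satisfies
\[
 \udeg(X)\leq500\,p^{\sigma+3}.
\]
\end{introtheorem}

The other unirationality results of \cite{Zou} become effective as well.

\begin{introcorollary}
Let $p$ be odd.
\begin{enumerate}
\item An Enriques surface $Y$ with supersingular $K3$ cover satisfies $\udeg(Y)\leq1000\,p^{9}$.
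\item A supersingular $K3$ surface $X$ of Artin invariant $10$ that has an elliptic fibration with supersingular geometric generic fiber satisfies $\udeg(X)\leq500\,p^{14}$.
\end{enumerate}
\end{introcorollary}

Theorem~\ref{thm:A} follows from an exact formula.
Let $p$ be odd, and let $J\to\PP^1$ be a Jacobian elliptic fibration on a supersingular $K3$ surface.
Let $W$ be its frame lattice, taken positive definite, with pairing $\langle\ ,\ \rangle$.
For $v\in W$ with $|v|^2\equiv2\pmod p$, let $\cS(v)$ be the finite set of triples $(d,m,u)\in\ZZ\times\ZZ\times W$ such that
\begin{equation}\label{eq:triples}
 0<d<p,\qquad pm>2d,\qquad u\in dv+pW^\vee,\qquad |u|^2=2(p^2-mpd+d^2).
\end{equation}

\begin{introtheorem}\label{thm:B}
For every such $v$ there is a rational map $\Phi_v\colon\PP^2\dashrightarrow J$ such that
\begin{equation}\label{eq:formula}
 \deg(\Phi_v)\,|x|^2=\sum_{(d,m,u)\in\cS(v)}m\,\langle u,x\rangle^2
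\end{equation}
for all $x\in W\otimes\RR$ orthogonal to the roots of $W$.
\end{introtheorem}

A map that is not dominant has degree zero, so one nonzero term on the right already proves that $J$ is unirational.
This gives a new proof of Zou's theorem which treats each Artin invariant directly.
Unlike the criterion \cite[Theorem~4.7]{Zou}, the formula needs no assumption on component groups, on $p$-torsion points, or on the separability of multisections.

The exponent $\sigma+3$ is exact for the maps $\Phi_v$ used to prove Theorem~\ref{thm:A} (Proposition~\ref{prop:lower}).
We do not know whether other parametrizations have a smaller order of growth.
We also do not settle the general case of Artin invariant ten, which remains open in odd characteristic.

\subsection*{Strategy of the proof}
The construction of $\Phi_v$ is Zou's \cite{Zou}, and it rests on the twistor theory of Bragg and Lieblich \cite{BL}.
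The Artin--Tate twists of $J$ form a family $\cX\to\TT$ of $K3$ surfaces over an affine line, and multiplication by $p$ gives a rational map $\psi\colon\cX\dashrightarrow J$.
The generic twist contains a smooth rational multisection $M$ of degree $p$.
Its closure in $\cX$ is a rational surface, and $\Phi_v$ is the restriction of $\psi$ to this surface.

Our contribution is to determine how $M$ degenerates.
On $\TT$ it can break only at the $p^{2\sigma}$ points where the twist is trivial.
The additional $(-2)$-curves in these fibers have normal bundle $\Oh(-1)^{\oplus2}$ in $\cX$, and a sequence of flops indexed by $\cS(v)$ makes every fiber of the surface irreducible (Proposition~\ref{prop:flops}).
At infinity the universal Brauer class is ramified, which forces the limit of $M$ to have a single horizontal component (Proposition~\ref{prop:infinity}).
We then compute the self-intersection of the pullback of $x$, after a correction by the fiber class.
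Each flop contributes one term of \eqref{eq:formula}, and infinity contributes nothing.
For Theorem~\ref{thm:A} we choose a frame lattice whose dual contains a very short vector, and we estimate the sum by Poisson summation.

\subsection*{Organization}
Section~\ref{sec:prelim} sets up the Artin--Tate family and describes the Picard lattices of its fibers.
Section~\ref{sec:degenerations} studies the degenerations of $M$.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:formula}, and Theorem~\ref{thm:A} in Section~\ref{sec:proof}.

\subsection*{Conventions}
The prime $p$ is odd unless we say otherwise.
Intersection numbers are written with a dot.
A root has square $-2$ in a N\'eron--Severi lattice and norm $2$ in a positive definite lattice, and $s_\delta$ is the reflection in a root $\delta$.
We write $L(n)$ for the lattice $L$ with its form multiplied by $n$.
Total spaces of families are allowed to be algebraic spaces.

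\section{Preliminaries}\label{sec:prelim}
\subsection{Frame lattices}
Let $J$ be a supersingular $K3$ surface of Artin invariant $\sigma$.
Let $\pi\colon J\to\PP^1$ be a genus-one fibration with a section $O$ and fiber class $f$, and let $t$ be a coordinate on the base.
Put $g=O+f$, so that $g^2=0$ and $g\cdot f=1$.
The \emph{frame lattice} $W$ is defined by
\[
 \NS(J)=(\ZZ g\oplus\ZZ f)\perp W(-1).
\]
It is even and positive definite of rank $20$, and $W^\vee/W\cong(\ZZ/p)^{2\sigma}$ by \cite{RS}.
Its roots generate the same sublattice as the fiber components disjoint from $O$.
For $w\in W^\vee$, the integer $|pw|^2=p\langle pw,w\rangle$ is even and divisible by $p$.
Hence
\[
 Q(w)=p\,|w|^2/2
\]
is an integer-valued quadratic form on $W^\vee$.

\begin{lemma}\label{lem:frames}
Every even positive definite lattice $W$ of rank $20$ with discriminant group $(\ZZ/p)^{2\sigma}$ occurs as a frame lattice on every supersingular $K3$ surface of Artin invariant $\sigma$.
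\end{lemma}
\begin{proof}
An even lattice of signature $(1,21)$ with discriminant group $(\ZZ/p)^{2\sigma}$ is unique up to isometry \cite[\S1]{RS}.
So the N\'eron--Severi lattice is the orthogonal sum of a hyperbolic plane and $W(-1)$.
After a change of sign and reflections in roots, a primitive isotropic vector of the plane is nef, and it defines a genus-one fibration.
There is a class of fiber degree one, hence a section by Riemann--Roch on the generic fiber.
See also \cite[Lemma~2.2 and Proposition~2.5]{Zou}.
\end{proof}

From now until the end of Section~\ref{sec:formula}, the fibration $\pi$ is elliptic.

\subsection{The twistor line}
We use the following results of Artin \cite{Artin} and Bragg--Lieblich \cite[Proposition~2.2.4, the discussion after Lemma~2.2.5, and Theorem~2.2.6]{BL}.

\begin{theorem}\label{thm:twistor}
Let $q\colon J\to\Spec k$ be the structure morphism.
\begin{enumerate}
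\item The fppf sheaf $R^2q_*\mu_p$ is a smooth group scheme, with identity component $\TT=\Spec k[a]\cong\mathbb G_a$.
\item There is a $\mu_p$-gerbe $\cG$ on $J\times\TT$ whose class is the inclusion $\TT\to R^2q_*\mu_p$.
\item The intersection of $\TT(k)$ with the group $\NS(J)/p\NS(J)$ of Kummer classes is the group $Z=p\NS(J)^\vee/p\NS(J)$, of order $p^{2\sigma}$.
\end{enumerate}
\end{theorem}

Let $\alpha\in\Br(J\times\TT)$ be the Brauer class of $\cG$.
It vanishes at $a=0$, and it is nonzero because $Z$ is finite.
The $p$th power of a $\cG$-twisted line bundle $\cL$ is an ordinary line bundle.
Wherever $\cL$ is defined, the class of $\cG$ is the Kummer class of $\cL^p$.

\subsection{The Artin--Tate family}
We construct the family of \cite[\S4.3]{BL} in a form that keeps track of line bundles.
Let $\cP^d$ be the part of fiber degree $d$ of the relative Picard sheaf of $\pi$.
Let $\cE\subset\cP^0$ consist of the classes that have degree zero on every fiber component.
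Then $\cE$ is the identity component of the N\'eron model \cite[\S9.5]{BLR}.
It is an open subscheme of $J$, and it acts on $J$ by translations that preserve the fiber components.
A local section $e$ of $\cE$ acts on $\cP^d$ by adding $de$.
This is clear on smooth fibers, and it follows everywhere because $\cE$ is separated.

Put $B=\PP^1\times\TT$.
Let $\cQ$ be the \'etale sheaf on $B$ of twisted line bundles along the fibers of $J\times\TT\to B$ whose $p$th power has fiber degree zero, modulo line bundles from the base.
Define
\[
 \psi\colon\cQ\longrightarrow\cP^0,\quad\cL\longmapsto\cL^p,\qquad\text{and}\qquad\cT=\psi^{-1}(\cE).
\]

\begin{lemma}
The sheaf $\cT$ is an $\cE$-torsor on $B$, and $\cQ$ is the induced $\cP^0$-torsor.
\end{lemma}
\begin{proof}
Two twisted line bundles differ by an ordinary one, so it is enough to find a section of $\cT$ \'etale locally near each closed point of $B$.
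The stack of twisted line bundles along the fibers is algebraic \cite{Lieblich}.
It is smooth over $B$ because the fibers are curves.
It surjects onto $B$ because a proper curve over an algebraically closed field has trivial Brauer group.
Thus a twisted line bundle $\cL$ exists \'etale locally on $B$.

Let $\Theta$ be a component of a fiber of $\pi$.
Modulo $p$, the degree of $\cL^p$ on $\Theta\times\{c\}$ is independent of $\cL$ and locally constant in $c\in\TT$.
It vanishes at $c=0$, and so for every $c$.
\'Etale locally on $\PP^1$, germs of curves transversal to the components give line bundles with arbitrary degrees on a given fiber.
Tensoring $\cL$ with one of them gives a section of $\cT$.
\end{proof}

Let $\cX\to B$ be the twist of $J\times\TT$ by $\cT$.
It is \'etale locally on $B$ isomorphic to $J\times\TT$, and it contains $\cT$ as an open subspace.
In such a local trivialization, the morphism $\psi\colon\cT\to\cE\subset J$ is multiplication by $p$ followed by a translation.
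The family $\cX\to\TT$ is smooth and proper.
Translations preserve the two-form and act trivially on $R^1\pi_*\Oh_J$, so the geometric fibers $X_c$ are $K3$ surfaces.
The trivial twisted line bundle at $a=0$ identifies $X_0$ with $J$.
Let $N\subset\Pic(\cX)$ be the group of classes whose fiber degree is divisible by $p$.

\begin{proposition}\label{prop:picard}
\leavevmode
\begin{enumerate}
\item For every geometric point $c$ of $\TT$, restriction identifies $N$ with the lattice of classes on $X_c$ of fiber degree divisible by $p$.
In particular,
\[
 N=(\ZZ pg\oplus\ZZ f)\perp W(-1),\qquad N\subset\NS(X_c)\subset N^\vee=\ZZ g\oplus\ZZ\tfrac fp\oplus W^\vee.
\]
The index of $N$ in $\NS(X_c)$ is $p$ if $c\in Z$, and one otherwise.
\item If $c\in Z$, no class in $\NS(X_c)\smallsetminus N$ extends to the first-order neighborhood of $X_c$ in $\cX$.
\item If $\delta\in N^\vee$ satisfies $\delta^2=-2$ and $p\nmid\delta\cdot f$, then $\delta\in\NS(X_c)$ for exactly one $c\in Z$.
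\end{enumerate}
\end{proposition}
\begin{proof}
The degree $d$ part of the relative Picard sheaf of $\cX\to B$ is the twist of $\cP^d$ by $\cT$.
After identifying $\cP^d$ with $\cP^0$ by means of $O$, this is the $d$th multiple $d\cQ$ of the torsor $\cQ$.
If $p\mid d$, it is trivialized by $\psi$.
The schemes $B$, $\PP^1_{k[\varepsilon]}$ and $\PP^1_\Omega$, with $\Omega$ algebraically closed, have trivial Brauer groups.
Over each of them, global sections of these sheaves therefore come from line bundles, which are unique up to multiples of $f$.
In the same way, global sections of $\cQ$ come from twisted line bundles.

(i) If $p\mid d$, the sections of $d\cQ\cong\cP^0$ form the same group $f^\perp/\ZZ f$ over $B$ and over every geometric point of $\TT$, because $\Pic(J\times\TT)=\Pic(J)=\Pic(J_\Omega)$.
This proves the first assertion.
The surface $X_c$ has a class of degree prime to $p$ exactly when it has one of degree one, that is, when $\cQ$ has a section over $\PP^1\times\{c\}$.
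This happens exactly when $c$ is a Kummer class.

(ii) If a class outside $N$ extends, then so does a class of degree one.
We then obtain a twisted line bundle on $J_{k[\varepsilon]}$ over the point $c+\varepsilon\in\TT(k[\varepsilon])$.
So $c+\varepsilon$ is the Kummer class of a line bundle on $J_{k[\varepsilon]}$.
That line bundle comes from $J$, since $\HH^1(J,\Oh_J)=0$.
Hence $c+\varepsilon$ is a constant point, which is false.

(iii) Consider the even overlattices of $N$ that contain a class $g+w+nf$ of degree one.
Since $N^\vee/N$ is killed by $p$, such a class generates an overlattice of index $p$.
Evenness determines $n$ modulo $\ZZ$ from $w$, and we may change $w$ by an element of $W$.
So there are at most $|W^\vee/W|=p^{2\sigma}$ such overlattices of index $p$, and $N+\ZZ\delta$ is one of them.
As $|Z|=p^{2\sigma}$, it suffices to show that the lattices $\NS(X_c)$ for $c\in Z$ are distinct.

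Suppose that $\gamma\in\NS(X_c)\cap\NS(X_{c'})$ has degree one.
It gives twisted line bundles $\cL$ and $\cL'$ over $c$ and $c'$.
Under the trivialization of $p\cQ$ by $\psi$, the class $p\gamma\in N$ corresponds both to $\cL^p$ and to $\cL'^p$ in $f^\perp/\ZZ f$.
Therefore $c-c'$ is the Kummer class of a multiple of $f$.
It also lies in $Z$, and $f\cdot O=1$, so it is zero.
\end{proof}

\section{Degenerations of a rational multisection}\label{sec:degenerations}
\subsection{The sweep}
Fix $v\in W$ with $|v|^2\equiv2\pmod p$, and let $X_{\bar\eta}$ be the geometric generic fiber of $\cX\to\TT$.
Then $\NS(X_{\bar\eta})=N$, and
\[
 r=pg+v+\frac{|v|^2-2}{2p}\,f\in N
\]
is a root of fiber degree $p$.
By Riemann--Roch, every root of positive fiber degree is effective.
If $r$ meets a vertical $(-2)$-curve negatively, we reflect it in that curve.
This lowers its degree with respect to an ample class, so the process stops.

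A vertical root has the form $\beta+jf$, where $\beta$ is a root of $W$.
Reflection in it replaces $v$ by $s_\beta(v)+jp\beta$.
This does not change the right side of \eqref{eq:formula}, because $s_\beta$ preserves $W$ and fixes $x$.
We may thus assume that $r$ is nonnegative on all vertical curves.
The proof of the next lemma is that of \cite[Proposition~2.7]{Zou}.

\begin{lemma}\label{lem:M}
The class $r$ is represented by a curve $M\cong\PP^1_{k(a)}$ on the generic fiber of $\cX\to\TT$.
\end{lemma}
\begin{proof}
Write an effective divisor of class $r$ on $X_{\bar\eta}$ as $M+D$, with $M$ horizontal and $D$ vertical.
All fiber degrees are divisible by $p$, so $M$ is integral and $M^2\geq-2$.
On the other hand, $-2-M^2=r\cdot D+M\cdot D$, and both terms on the right are nonnegative.
Hence $M^2=-2$ and $M\cdot D=D^2=0$.
By Zariski's lemma $D$ is a sum of fibers, so $M\cdot D=0$ gives $D=0$.
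Thus $M$ is a smooth rational curve and $h^0(r)=1$.
The line bundle $r$ is defined on $\cX$, so $M$ is defined over $k(a)$.
It has a rational point by Tsen's theorem.
\end{proof}

We write $M$ also for the class $r$.
The function field $F$ of $M$ is purely transcendental over $k$, and $[F:k(a,t)]=p$.
The generic point of $M$ lies in $\cT$, and its image under $\psi$ is a point of $J(F)$.
This point is the rational map $\Phi_v\colon\PP^2\dashrightarrow J$.

\subsection{Flops over the twistor line}
Let $\cY\to\TT$ be a smooth proper family of $K3$ surfaces that is identified with $\cX$ outside finitely many curves in the fibers over $Z$.
Every line bundle in $N$ then extends uniquely to $\cY$.
We call $\cY$ a \emph{transversal model} if, for every $c\in Z$, the lattice $N$ has index $p$ in $\NS(Y_c)$ and no class outside $N$ extends to first order.
By Proposition~\ref{prop:picard}, the family $\cX$ is a transversal model.

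Let $\delta\subset Y_c$ be a $(-2)$-curve in a transversal model, with $p\nmid\delta\cdot f$.
Its normal bundle in $\cY$ is an extension of $\Oh$ by $\Oh(-2)$.
The extension does not split, because $\delta$ does not deform to first order.
So the normal bundle is $\Oh(-1)^{\oplus2}$, and we can form the Atiyah flop
\begin{equation}\label{eq:flop}
 \cY\xleftarrow{\ b\ }\widetilde\cY\xrightarrow{\ b^+\ }\cY^+.
\end{equation}
Here $b$ is the blow-up of $\delta$, and $b^+$ contracts the exceptional divisor $E\cong\PP^1\times\PP^1$ along its other ruling \cite{ArtinMod}.
This is an elementary modification; see \cite{Ogus} or \cite[\S4]{LM}.
The family $\cY^+$ is smooth and proper, and the birational map $Y_c\dashrightarrow Y_c^+$ is an isomorphism.
Under it, the restriction map $N\to\NS(Y_c)$ is composed with $s_\delta$.

\begin{lemma}\label{lem:transversal}
The family $\cY^+$ is a transversal model.
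\end{lemma}
\begin{proof}
Identify $Y_c^+$ with $Y_c$ by the isomorphism above, and use the two-form to view the two Kodaira--Spencer classes as elements $\kappa,\kappa^+\in\HH^1(Y_c,\Omega^1)$.
A line bundle extends to first order exactly when its Chern class pairs to zero with the Kodaira--Spencer class.

The classes $\kappa$ and $\kappa^+$ agree outside $\delta$, so their difference comes from the local cohomology group $\HH^1_\delta(Y_c,\Omega^1)$.
As in \cite{BW}, this group is filtered with graded pieces contained in $\HH^0(\delta,\Omega^1(n\delta)|_\delta)$ for $n\geq1$.
The bundle $\Omega^1|_\delta$ is an extension of $\Oh(-2)$ by $\Oh(2)$, so the group has dimension at most one.
The class $c_1(\delta)$ vanishes outside $\delta$, and it is nonzero because $p$ is odd.
Thus $\kappa^+=\kappa+\lambda c_1(\delta)$ for some $\lambda\in k$.

The class $\kappa^+$ annihilates the sublattice $s_\delta(N)$ of index $p$.
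Suppose that it annihilates all of $\NS(Y_c)$.
Pairing with $f\in N$ gives $\lambda\,(\delta\cdot f)=0$, so $\lambda=0$.
Then $\kappa$ annihilates $\NS(Y_c)$, contrary to the transversality of $\cY$.
\end{proof}

From now on we regard the N\'eron--Severi lattices of all fibers as sublattices of $N^\vee$, through their inclusions of $N$.
With this convention $\NS(Y_c^+)=\NS(Y_c)$, and the effective roots of $Y_c^+$ are the images under $s_\delta$ of those of $Y_c$.
A simple reflection permutes the other positive roots.
So the flop replaces $\delta$ by $-\delta$ and leaves the set of effective roots otherwise unchanged.

Put $H=pM+2f$.
Then $H\cdot M=0$ and $H^2=2p^2$, and $H$ is nef on $X_{\bar\eta}$.
Define
\[
 \Delta=\{\delta\in N^\vee\mid\delta^2=-2,\ \ \delta\cdot f>0,\ \ p\nmid\delta\cdot f,\ \ \delta\cdot H<0\}.
\]

\begin{proposition}\label{prop:flops}
There is a sequence of flops $\cX=\cY_0\dashrightarrow\cY_1\dashrightarrow\dots\dashrightarrow\cY_\ell$ of the form \eqref{eq:flop} with the following properties.
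\begin{enumerate}
\item The classes $\delta_1,\dots,\delta_\ell$ of the flopped curves are the elements of $\Delta$, each taken once.
\item Every fiber over $\TT$ of the closure of $M$ in $\cY_\ell$ is an integral curve.
\end{enumerate}
\end{proposition}
\begin{proof}
On a $K3$ surface, exactly one of two opposite roots is effective, and effectivity is preserved by specialization.
So a root in $N$ is effective on a fiber of a transversal model if and only if it is effective on $X_{\bar\eta}$.
In that case it is nonnegative on $H$.
It follows that, for $c\in\TT(k)$, the effective roots on $X_c$ that are negative on $H$ are precisely the elements of $\Delta_c=\Delta\cap\NS(X_c)$.
This set is finite, since its walls separate $H$ from an ample class inside the positive cone.
By Proposition~\ref{prop:picard}, it is empty for $c\notin Z$, and $\Delta$ is the disjoint union of the $\Delta_c$.

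As long as some effective root on a fiber is negative on $H$, some $(-2)$-curve on that fiber is negative on $H$.
Its class lies in $\Delta$, so we can flop it, and by Lemma~\ref{lem:transversal} we can continue.
Each flop removes exactly the flopped class from the set of effective roots that are negative on $H$.
This proves (i), and $H$ is nef and big on every fiber of $\cY_\ell$.

A fiber of the closure of $M$ in $\cY_\ell$ is an effective divisor of class $M$.
Since $H\cdot M=0$, its components are $(-2)$-curves $\gamma$ with $p\,\gamma\cdot M+2\,\gamma\cdot f=0$.
Thus $p\mid\gamma\cdot f$, so $\gamma$ lies in $N$ and is effective on $X_{\bar\eta}$.
On $X_{\bar\eta}$ the only effective divisor of class $M$ is an integral curve.
Hence there is just one component, and it has multiplicity one.
\end{proof}

\begin{lemma}\label{lem:triples}
There is a bijection $\Delta\to\cS(v)$ that sends $\delta=dg+w+nf$ to $(d,m,u)$, where $m=-\delta\cdot M$ and $u=dv-pw$.
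\end{lemma}
\begin{proof}
We have $\delta\cdot M\equiv pn\pmod\ZZ$ whenever $d\in\ZZ$ and $w\in W^\vee$.
So the stated rule identifies $N^\vee$ with the set of triples with $d,m\in\ZZ$ and $u\in dv+pW^\vee$.
The class $dM-p\delta$ equals $u$ up to a multiple of $f$.
Therefore
\[
 -|u|^2=-2d^2+2pdm+p^2\delta^2,
\]
and $\delta^2=-2$ is equivalent to the last condition in \eqref{eq:triples}.
The inequality $\delta\cdot H<0$ says that $pm>2d$.
If these two conditions hold and $d>0$, then $0\leq|u|^2<2(p^2-d^2)$, so $d<p$.
\end{proof}

\subsection{The point at infinity}
\begin{proposition}\label{prop:infinity}
The valuation of $k(a,t)$ given by the order along $a=\infty$ has only one extension to $F$.
\end{proposition}
\begin{proof}
Let $K^h$ be the henselization of $k(a,t)$ at this valuation.
We claim that $\cT$ has no $K^h$-point.
Suppose that it has one, and let $C$ be the fiber of $J\times\TT\to B$ over $K^h$.
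The image of $\alpha|_C$ in $\HH^1(K^h,\Pic_{C/K^h})$ is the torsor of twisted line bundles, which is now trivial.
So $\alpha|_C$ comes from $\Br(K^h)$.
The restriction of $\alpha$ to $O\times\TT\cong B$ is zero, and hence $\alpha|_C=0$.

Put $K'=k(J)$, and restrict $\alpha$ to the affine line $\TT_{K'}$.
The map to $J\times\TT$ from the spectrum of the henselization of $K'(a)$ at infinity factors through $C$.
So $\alpha$ vanishes over that field, and by excision it extends to $\PP^1_{K'}$.
But $\Br(\PP^1_{K'})=\Br(K')$ for every field $K'$ \cite{CTS}, and $\alpha$ vanishes at $a=0$.
Thus $\alpha$ is zero at the generic point of the regular scheme $J\times\TT$, and so $\alpha=0$.
This contradiction proves the claim.

Over $K^h$ the torsor $\cT$ is killed by $p$, because of $\psi$, so it has order $p$.
Every finite extension of $K^h$ that splits it therefore has degree divisible by $p$.
The algebra $F\otimes_{k(a,t)}K^h$ has dimension $p$.
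It is a product of such splitting fields, one for each extension of the valuation.
Hence there is only one factor.
\end{proof}

\section{The degree formula}\label{sec:formula}
Both sides of \eqref{eq:formula} are quadratic forms in $x$, so we may assume that $x\in W$.
As a class on $J$, the vector $x$ is orthogonal to every fiber component.
Put
\[
 \xi=px+\langle v,x\rangle f\in N.
\]
This class is orthogonal to all fiber components of every $X_c$.
In the notation of Lemma~\ref{lem:triples},
\begin{equation}\label{eq:xi}
 \xi\cdot M=0,\qquad \xi\cdot\delta=\langle u,x\rangle.
\end{equation}

\begin{lemma}\label{lem:pullback}
There is a class $x'\in x+\ZZ f$ on $J$ with the following property.
Let $c\in\TT(k)$, and let $\widetilde X_c\to X_c$ be a sequence of blow-ups outside $\cT_c$ such that $\psi$ extends to a morphism $\widetilde X_c\to J$.
Then $x'$ and $\xi$ have the same pullback to $\widetilde X_c$.
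\end{lemma}
\begin{proof}
On the generic fiber of $\cT\to B$, pullback by $\psi$ multiplies classes of degree zero by $p$.
So $\psi^*x-\xi$ is trivial on that fiber.
The morphism $\cT\to B$ is smooth with geometrically integral fibers, so $\psi^*x-\xi$ comes from $\Pic(B)=\ZZ f$.
Choose $x'$ such that $\psi^*x'=\xi$ on $\cT$.

On $\widetilde X_c$, the difference of the two pullbacks is then represented by a divisor supported outside $\cT_c$.
This divisor is vertical, and its support contains no whole fiber.
It has degree zero on all fiber components, because both pullbacks do.
By Zariski's lemma it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\widetilde\cY_i$ be the common blow-up of $\cY_{i-1}$ and $\cY_i$ in Proposition~\ref{prop:flops}, with exceptional divisor $E_i$.
Choose a smooth projective surface $S$ with function field $F$ on which $a\colon S\to\PP^1$ and $\Phi=\Phi_v\colon S\to J$ are morphisms.
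After further blow-ups, $S^\circ=a^{-1}(\TT)$ has morphisms $j_i\colon S^\circ\to\widetilde\cY_i$ and $\iota_i\colon S^\circ\to\cY_i$ that are birational onto the closures of $M$.
We call a component of a fiber of $a$ an \emph{$a$-component}.

\emph{Step 1: the contribution of one flop.}
Put $m_i=-M\cdot\delta_i$ and $n_i=\xi\cdot\delta_i$.
Let $h$ and $h^+$ be the pullbacks to $E_i$ of the classes of a point on $\delta_i$ and on the new curve.
Then $h^2=(h^+)^2=0$, $h\cdot h^+=1$ and $E_i|_{E_i}=-h-h^+$.
On $\widetilde\cY_i$ we therefore have
\[
 (b^+)^*\xi=b^*\xi+n_iE_i,\qquad \bigl(b^*\xi+(b^+)^*\xi\bigr)|_{E_i}=n_i(h-h^+).
\]
Let $\mu$ be the multiplicity along $\delta_i$ of the closure of $M$ in $\cY_{i-1}$.
The closure of $M$ in $\widetilde\cY_i$ cuts out the class $-m_ih+\mu(h+h^+)$ on $E_i$.
The projection formula gives
\begin{equation}\label{eq:oneflop}
 j_i^*E_i\cdot(\iota_{i-1}^*\xi+\iota_i^*\xi)=\bigl(-m_ih+\mu(h+h^+)\bigr)\cdot n_i(h-h^+)=m_in_i.
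\end{equation}

\emph{Step 2: summing over the flops.}
Put $D_i=-\sum_{s>i}n_s\,j_s^*E_s$.
This divisor is supported in the fibers of $a$ over $Z$, and $\iota_i^*\xi=\iota_\ell^*\xi+D_i$ on $S^\circ$.
By Proposition~\ref{prop:flops}(ii) and \eqref{eq:xi}, the class $\iota_\ell^*\xi$ has degree zero on every $a$-component in $S^\circ$.
So $D_i$ and $\iota_i^*\xi$ have the same degree on each such component.
By \eqref{eq:oneflop},
\[
 D_i^2-D_{i-1}^2=n_i\,j_i^*E_i\cdot(D_{i-1}+D_i)=m_in_i^2.
\]
Since $D_\ell=0$, Lemma~\ref{lem:triples} and \eqref{eq:xi} yield
\begin{equation}\label{eq:D0}
 D_0^2=-\sum_{(d,m,u)\in\cS(v)}m\,\langle u,x\rangle^2.
\end{equation}

\emph{Step 3: comparison with $\Phi^*x'$.}
We claim that $\Phi^*x'\cdot C=D_0\cdot C$ for every $a$-component $C$.
Suppose first that $C$ lies over $c\in\TT(k)$, so that $D_0\cdot C=\iota_0^*\xi\cdot C$.
If $t$ is constant on $C$, both sides vanish, because $x'$ and $\xi$ are orthogonal to fiber components.
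If $t$ is not constant on $C$, then the generic point of $C$ maps into $\cT_c$.
So $C\to X_c$ lifts to $\widetilde X_c$, and the claim follows from Lemma~\ref{lem:pullback}.
In particular, $\Phi^*x'$ has degree zero on a whole fiber of $a$.

Now let $C$ lie over $\infty$, so that $D_0\cdot C=0$.
If $t$ is constant on $C$, then $\Phi^*x'\cdot C=0$ as before.
By Proposition~\ref{prop:infinity}, there is at most one other component over $\infty$.
The degree on the whole fiber is zero, so the degree on that component is zero too.
This proves the claim.

The general fiber of $a$ is a smooth rational curve.
A class on $S$ that is orthogonal to all $a$-components is therefore numerically a multiple of the fiber.
Applying this to $\Phi^*x'-D_0$ gives $(\Phi^*x')^2=D_0^2$.
Finally $(\Phi^*x')^2=\deg(\Phi)\,x'^2=-\deg(\Phi)\,|x|^2$, and the theorem follows from \eqref{eq:D0}.
\end{proof}

\section{Proof of the degree bound}\label{sec:proof}
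\subsection{A frame lattice with a short dual vector}
For a positive definite lattice $\Lambda$, put $\theta(\Lambda)=\sum_{y\in\Lambda}\exp(-\pi|y|^2)$.
Poisson summation gives, for every $z\in\Lambda\otimes\RR$,
\begin{equation}\label{eq:poisson}
 \sum_{y\in z+\Lambda^\vee}\exp(-\pi|y|^2)\leq\theta(\Lambda^\vee)=\sqrt{\det\Lambda}\;\theta(\Lambda).
\end{equation}

\begin{lemma}\label{lem:lattice}
Let $1\leq\sigma\leq9$, and assume that $\sigma\geq5$ if $p=3$.
There are an even positive definite lattice $W$ of rank $20$ with discriminant group $(\ZZ/p)^{2\sigma}$ and vectors $e,v\in W$ such that
\begin{enumerate}
\item $e\in pW^\vee$, $|e|^2=2p$, and $e$ is orthogonal to all roots;
\item $|v|^2\equiv2\pmod p$ and $|v|<0.91\,p$;
\item $\theta(W)<2.65$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathfrak O$ be a maximal order in the rational quaternion algebra ramified at $p$ and $\infty$, with $|y|^2$ equal to twice the reduced norm.
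It is an even lattice with discriminant group $(\ZZ/p)^2$.
The same is true of $L=\mathfrak O^\vee(p)$, and $pL^\vee=\mathfrak O(p)$.

The quadratic space $E_8^{\oplus2}/p$ has square determinant and dimension $16$, so it is split.
Choose a totally isotropic subspace of dimension $\sigma-1$, and let $\Gamma\subset E_8^{\oplus2}$ be the preimage of its orthogonal complement.
The discriminant group of $\Gamma$ is $(\ZZ/p)^{2\sigma-2}$.
If $p\geq5$, put $W=L\perp\Gamma$ and $e=1\in\mathfrak O(p)$.
For a root $\beta$, the integer $\langle e,\beta\rangle$ is divisible by $p$ and has absolute value at most $2\sqrt p<p$, so it vanishes.
If $p=3$, construct $\Gamma'\subset E_8$ in the same way from an isotropic subspace of dimension $\sigma-5$.
Put $W=L\perp E_8(3)\perp\Gamma'$, and let $e$ be a minimal vector of $E_8(3)$.
This proves (i).

Choose a Hermite-reduced basis of $L$.
Its Gram--Schmidt norms satisfy $\gamma_1\geq2$ and $\gamma_{i+1}\geq\frac34\gamma_i$, so they are at least $2,\frac32,\frac98,\frac{27}{32}$.
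The squared covering radius of $L^\vee$ is thus at most $\frac14\sum\gamma_i^{-1}<0.82$.
The form on $L/pL^\vee$ is a nondegenerate binary form over $\mathbb F_p$, so it represents $2$.
A shortest vector in such a coset of $pL^\vee$ satisfies (ii).

Apply the inequality in \eqref{eq:poisson} in rank one to each Gram--Schmidt coordinate in turn.
This gives $\theta(L)\leq\prod_i\sum_{n\in\ZZ}\exp(-\pi\gamma_in^2)<1.24$.
Moreover
\[
 \theta(E_8)=1+240\exp(-2\pi)+2160\exp(-4\pi)+\dots<1.46.
\]
Hence $\theta(W)\leq\theta(L)\,\theta(E_8)^2<2.65$.
\end{proof}

\subsection{Estimating the sum}
For $W,e,v$ as in Lemma~\ref{lem:lattice}, put
\[
 \Sigma=\sum_{(d,m,u)\in\cS(v)}m\,\frac{\langle u,e\rangle^2}{|e|^2}.
\]
Every $u\in v+pW^\vee$ has $|u|^2\equiv2\pmod{2p}$.
Consequently,
\begin{equation}\label{eq:done}
 \Bigl(1,\ \frac{2p^2+2-|u|^2}{2p},\ u\Bigr)\in\cS(v)\qquad\text{if }u\in v+pW^\vee\text{ and }|u|^2\leq2p^2.
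\end{equation}

\begin{proposition}\label{prop:upper}
We have $0<\Sigma<500\,p^{\sigma+3}$.
\end{proposition}
\begin{proof}
If $\langle v,e\rangle\neq0$, take $u=v$ in \eqref{eq:done}.
Otherwise take $u=v+e$, for which $|u|^2=|v|^2+2p<2p^2$.
In both cases we obtain a positive term.

For $(d,m,u)\in\cS(v)$, write $u/p=y'+y''$ with $y'$ parallel to $e$ and $y''$ orthogonal to $e$.
The conditions \eqref{eq:triples} give
\[
 p^2\bigl(2-|y'|^2-|y''|^2\bigr)=2d(pm-d)>dpm.
\]
The term of $\Sigma$ that belongs to this triple is $mp^2|y'|^2$.
With $s=2-|y''|^2>0$, we get
\begin{equation}\label{eq:term}
 mp^2|y'|^2\leq\frac{p^3}{d}\,|y'|^2\bigl(s-|y'|^2\bigr)\leq\frac{p^3s^2}{4d}\leq7.35\,\frac{p^3}{d}\exp(-\pi|y''|^2).
\end{equation}
The last step uses $s^2\exp(-\pi s)\leq4\pi^{-2}\exp(-2)$ and $\pi^{-2}\exp(2\pi-2)<7.35$.

Next we count the triples with given $d$ and $y''$.
Such a triple is determined by $w=(dv-u)/p\in W^\vee$.
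The vector $e/p$ is primitive in $W^\vee$, because $Q(e/p)=1$.
Thus $w=w_0+ne/p$ with $w_0\in W^\vee$ fixed and $n\in\ZZ$.
Since $|y'|^2<2$, the integer $n$ lies in an interval of length $2\sqrt p$.
We have $|u|^2/2\equiv pQ(w)\pmod d$, while \eqref{eq:triples} gives $|u|^2/2\equiv p^2\pmod d$.
Hence $Q(w)\equiv p\pmod d$, that is,
\[
 n^2+\langle w_0,e\rangle n+Q(w_0)-p\equiv0\pmod d.
\]
If $n_1<n_2<n_3$ are solutions, then $d$ divides their Vandermonde determinant, which is at most $(n_3-n_1)^3/4$.
So $n_3-n_1\geq(4d)^{1/3}$.
As $d<p$ and $p\geq3$, the number of solutions in the interval is at most
\begin{equation}\label{eq:line}
 2+\frac{4\sqrt p}{(4d)^{1/3}}\leq4.2\,\sqrt p\;d^{-1/3}.
\end{equation}

Finally, let $W'=W\cap e^\perp$.
The orthogonal projection of $W^\vee$ to $e^\perp$ is $W'^\vee$, and $\det W'=|e/p|^2\det W=2p^{2\sigma-1}$.
For fixed $d$, the vector $y''$ runs through part of one coset of $W'^\vee$.
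Since $\theta(W')\leq\theta(W)$, inequality \eqref{eq:poisson} gives
\[
 \sum_{y''}\exp(-\pi|y''|^2)\leq2.65\,\sqrt2\;p^{\sigma-1/2}.
\]
Combining this with \eqref{eq:term}, \eqref{eq:line} and $\sum_{d\geq1}d^{-4/3}<4$, we find
\[
 \Sigma<7.35\cdot4.2\cdot2.65\cdot\sqrt2\cdot4\cdot p^{\sigma+3}<500\,p^{\sigma+3}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
There is an absolute constant $c_0>0$ such that $\Sigma\geq c_0\,p^{\sigma+3}$.
\end{proposition}
\begin{proof}
Since $2p\Sigma$ is a positive integer, we may assume that $p>200$.
Then $|e/p|<0.1$, so some integer multiple $z$ of $e/p$ satisfies $0.2\leq|z|\leq0.3$ and $\langle z,v\rangle\geq0$.
Let $V$ be the volume of a ball of radius $0.05$ in $\RR^{20}$.
The lattice $W^\vee$ has covolume $p^{-\sigma}$, so some translate of this ball contains at least $Vp^\sigma$ of its points.
Taking differences, we find at least $Vp^\sigma$ vectors $y\in W^\vee$ with $|y|\leq0.1$.
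For each of them, $u=v+p(z+y)$ has $|u|^2<1.72\,p^2$, and its component along $e$ has length at least $0.1\,p$.
The corresponding triple \eqref{eq:done} has $m>0.14\,p$ and contributes more than $10^{-3}p^3$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $p=2$, then $X$ is a Zariski surface by \cite{RS2} (see \cite[\S1]{KS}), so $\udeg(X)=2$.

Let $p$ be odd.
Suppose that $X$ has a quasi-elliptic fibration with a section.
Then $p=3$, and $X$ is birational to a surface $x^3=y^2-\varphi(t)$.
The rational function field $k(t^{1/3},y^{1/3})$ has degree three over $k(X)$, so $\udeg(X)=3$.
This covers the case $p=3$, $\sigma\leq4$, which is known from \cite{RS2}.
Indeed, Lemma~\ref{lem:frames} provides the frames
\[
 A_2^{\oplus2}\perp E_8^{\oplus2},\qquad A_2^{\oplus3}\perp E_6\perp E_8,\qquad A_2^{\oplus4}\perp E_6^{\oplus2},\qquad A_2^{\oplus7}\perp E_6
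\]
for $\sigma=1,2,3,4$.
In each case the Euler numbers of the reducible fibers add up to more than $24$, so the fibration is not elliptic.

In the remaining cases, take $W,e,v$ from Lemma~\ref{lem:lattice}.
By Lemma~\ref{lem:frames}, the lattice $W$ is the frame of a Jacobian genus-one fibration on $X$.
By the previous paragraph we may assume that this fibration is elliptic.
Theorem~\ref{thm:B} with $x=e$ gives $\deg\Phi_v=\Sigma$.
By Proposition~\ref{prop:upper}, the map $\Phi_v$ is dominant of degree less than $500\,p^{\sigma+3}$.
\end{proof}

\begin{proof}[Proof of the Corollary]
(i) Let $X\to Y$ be the $K3$ double cover.
The classes pulled back from $Y$ form a lattice of rank $10$ whose determinant is a power of two up to sign.
The form on $\NS(X)/p$ has rank $22-2\sigma$, so $\sigma\leq6$.
Therefore $\udeg(Y)\leq2\udeg(X)\leq1000\,p^9$.

(ii) By \cite[Lemma~2.16 and the proof of Theorem~B]{Zou}, such a surface receives a dominant rational map of degree $p^2$ from a supersingular $K3$ surface of Artin invariant nine.
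Apply Theorem~\ref{thm:A} to that surface.
\end{proof}

We end with a numerical instance of Theorem~\ref{thm:B}.

\begin{example}
Let $p=5$ and $\sigma=1$.
Let $L$ be the lattice of pairs $(y,z)\in A_2^\vee\times A_2^\vee$ with $y-z\in A_2$, with norm $|y|^2+5|z|^2$.
Take $W=L\perp E_8^{\oplus2}$ and $v=(\beta,0)$ for a root $\beta$ of $A_2$.
Write $q(y)=|y|^2/2$.
Since $|u|^2<50$, all triples in $\cS(v)$ have $u\in L$.
They are given by $u=(d\beta+5y,z)$, where $y,z\in A_2^\vee$ and
\[
 y+z\in A_2,\qquad d\bigl(m+\langle\beta,y\rangle\bigr)=5-5q(y)-q(z),\qquad0<d<5,\qquad5m>2d.
\]
The orthogonal complement of the roots is the plane of the second coordinate.
Summing \eqref{eq:formula} over an orthonormal basis of this plane gives $\deg\Phi_v=5\sum m\,q(z)$.
The solutions have $q(y)=0,\frac13,1,\frac43$, and these contribute $114$, $178$, $6$ and $2$ to the sum.
Hence $\deg\Phi_v=1500$.
\end{example}

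\end{document}
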